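\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\cind}{c\text{-}\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title[Bernstein components of the Gelfand-Graev representation]{Bernstein components of the Gelfand-Graev representation without multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

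\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field, not necessarily quasi-split, and let $\Gamma$ be a Gelfand-Graev representation of $G$. We show that the module cut out of $\Gamma$ by a type $(K,\rho)$ is a finite direct sum of modules induced from finite dimensional subalgebras of $\cH(G,\rho)$. The inducing modules are explicit spaces of new vectors attached to points of the building. This holds for every block of depth zero. It holds for every block when $G$ splits over a tame extension and the residue characteristic does not divide the order of the Weyl group. The Whittaker multiplicity is arbitrary, whereas earlier descriptions require it to be one. We also show, for every $G$ and every $r\geq0$, that the part of $\Gamma$ of depth at most $r$ is compactly induced from an explicit character.
\end{abstract}

\maketitle

\section{Introduction}

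Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Let $U$ be the unipotent radical of a minimal parabolic subgroup, $\psi$ a non-degenerate character of $U$, and $\Gamma=\cind_U^G\psi$. By Bushnell and Henniart \cite{BH03}, each Bernstein component $\Gamma^{\fs}$ of $\Gamma$ is finitely generated. Given a type $(K,\rho)$ for $\fs=[M,\sigma]_G$, one would like to know the corresponding module over $\cH=\cH(G,\rho)$.

For the Iwahori block of a split group, Chan and Savin \cite{CS18} found that this module is induced from the sign character of the finite Hecke algebra. Mishra and Pattanayak \cite{MP} extended this to principal series blocks of split groups, under conditions on $F$ and on the center. They also proved that the module is cyclic for any $G$, when $\sigma$ is a character of a minimal Levi subgroup and a cover exists. General linear and classical groups are treated in \cite{CS19,BS}, and the Iwahori block of an arbitrary $G$ in \cite{Luo}. The most general results are those of Solleveld \cite{Sol} and of Opdam and Solleveld \cite{OS}. Using Bernstein's progenerators in place of types, they obtain a sign-induced module whenever the space of Whittaker functionals on $\sigma$ has dimension $m(\sigma)=1$.

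If $G$ is not quasi-split, then $m(\sigma)$ can be arbitrarily large, already in the principal series. The module then need be neither cyclic nor induced from the sign character (see \S\ref{sec:example}). Theorem \ref{thm:main} describes it for all values of $m(\sigma)$:
\[
\Hom_K(\rho,\Gamma)\cong\bigoplus_{y}\cH\underset{\cH_y}{\otimes}E_y,
\qquad
\Gamma^{\fs}\cong\bigoplus_y\cind_{G_y}^G\tau_y .
\]
Here $y$ runs over finitely many points of the building, $\cH_y$ is the finite dimensional subalgebra attached to $y$, and $E_y$ is the $\rho$-part of an explicit space $\tau_y$ of new vectors in $\Gamma$. The dimensions of the $E_y$ are tied to $m(\sigma)$ by an exact formula, which leaves a single character when $m(\sigma)=1$. The theorem applies to all blocks of depth zero, for all $G$ and $p$. It applies to all blocks if $G$ splits over a tame extension and $p$ does not divide the order of the absolute Weyl group. Sums of this shape were found earlier for certain blocks of covering groups \cite{GGK,Zou}.

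Theorem \ref{thm:depth} needs no assumption on $G$ or $p$. It identifies the part of $\Gamma$ of depth at most $r$ with the compact induction of one character. Rodier's approximation \cite{Rod} gives such an isomorphism after projecting both sides to a block (see \cite[Appendix A]{Han}); here no projection is needed. For categories acted on by a loop group, the analogous statement is due to Raskin \cite{Ras} and Yang \cite[\S5]{Yang}.

The earlier proofs start from a generator of a module of rank one. We use instead a strictly convex $U$-invariant function on the building. A vector is new at $y$ if it is orthogonal to all vectors coming from lower points near $y$, and convexity forces new vectors at different points to be orthogonal. The argument combines the descending links of Bestvina and Brady \cite{BB} with the relation between idempotents along a geodesic used by Meyer and Solleveld \cite{MS}. The families of types, and the operators between their members, are those of Adler, Fintzen, Mishra and Ohara \cite{AFMOa,AFMOb}.

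We do not obtain Theorem \ref{thm:main} for all blocks of positive depth when $G$ is wild or $p$ is small. Remark \ref{rem:wild} explains the obstacle.

\section{Notations}

We use the same letter for an $F$-group and its group of $F$-points. Representations are smooth and complex. Fix a maximal split torus $S$ with centralizer $T$ and a minimal parabolic subgroup $B=TU$, with opposite $\bar B$. Let $\Pi$ be the set of simple roots. The root group $U_\alpha$ is understood to contain $U_{2\alpha}$.

Let $\cB=\cB'\times\cA_Z$ be the enlarged building of $G$ with an invariant CAT(0) metric, where $\cA_Z$ is the central factor. The stabilizer $G_z$ of $z\in\cB$ is compact and open. Fix an origin in the apartment $\cA$ of $S$. For a compact subgroup $Y$ of $G$, we write $e_Y$ for its Haar measure of mass one. The full Hecke algebra of $G$ is $\cH(G)$.

\section{Preliminaries}

\subsection{Bernstein decomposition and Hecke algebras \cite{BK98}}

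For an inertial class $\fs=[M,\sigma]_G$, let $\pi^\fs$ denote the component of a representation $\pi$ in the block of $\fs$. Let $\rho$ be an irreducible representation of a compact open subgroup $K$, and let $e_\rho\in\cH(G)$ be its idempotent. The space $\mathbf M_\rho(\pi)=\Hom_K(\rho,\pi)$ is a left module over the Hecke algebra $\cH(G,\rho)$. There is a support preserving isomorphism
\begin{equation}\label{eq:morita}
e_\rho\cH(G)e_\rho\cong\cH(G,\rho)\otimes\mathrm{End}(\rho),
\end{equation}
under which $e_\rho\pi\cong\mathbf M_\rho(\pi)\otimes\rho$ \cite[\S2]{BK98}. We have $e_\rho ge_\rho\neq0$ only if $g$ lies in the intertwining set $I_G(\rho)$. The pair $(K,\rho)$ is an $\fs$-type if $e_\rho\pi$ generates $\pi^\fs$ for all $\pi$.

\subsection{G-covers \cite[\S\S7--8]{BK98}}

Let $(K,\rho)$ be a $G$-cover of an $[M,\sigma]_M$-type $(K_M,\rho_M)$. Write $e_M$ for the idempotent of $\rho_M$. Let $P=MN$ and $\bar P=M\bar N$ be any opposite parabolic subgroups with Levi factor $M$. Then $K=(K\cap N)K_M(K\cap\bar N)$, and $\rho$ is the extension of $\rho_M$ which is trivial on the two outer factors. Therefore
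\begin{equation}\label{eq:iw}
e_\rho=e_{K\cap N}\,e_M\,e_{K\cap\bar N}=e_{K\cap\bar N}\,e_M\,e_{K\cap N}.
\end{equation}
The pair $(K,\rho)$ is an $[M,\sigma]_G$-type. For every $\pi$, the projection $j_N$ to the Jacquet module restricts to a bijection
\begin{equation}\label{eq:jac}
j_N:e_\rho\pi\overset{\simeq}{\longrightarrow}e_M\pi_N .
\end{equation}
It is equivariant for an embedding $t_P:\cH(M,\rho_M)\to\cH(G,\rho)$.

\subsection{Moy-Prasad groups \cite{KP}}\label{sec:MP}

For $r\geq0$ we have $G_{gz,r+}=gG_{z,r+}g^{-1}$, and $G_{z,r+}\subset G_{z',r+}$ for $z'$ near $z$. As $r\to\infty$ these groups shrink to $1$, uniformly for $z$ in a compact set. For $a\in\cA$, the group $G_{a,r+}$ is the product of its intersections with $T$ and with the root groups, and has an Iwahori decomposition for each parabolic subgroup containing $T$. Its intersection with $T$ is independent of $a$. Its intersection with $U_\alpha$ depends only on $\alpha(a)$, and increases from $1$ to $U_\alpha$ as $\alpha(a)$ increases. Consequently, if $z_1$ lies on the geodesic $[z,z']$, then
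\begin{equation}\label{eq:MP}
G_{z_1,r+}=(G_{z_1,r+}\cap G_{z,r+})(G_{z_1,r+}\cap G_{z',r+}).
\end{equation}

\section{Gelfand-Graev spaces}\label{sec:GG}

Let $\psi$ be a non-degenerate character of $U$. Thus $\psi$ is non-trivial on $U_\alpha$ for each $\alpha\in\Pi$, and it is trivial on $U_\beta$ for each positive root $\beta$ which is not a multiple of a simple root (see \cite{BH02} and \cite[\S1]{BH03}). The group $G$ acts on $\Gamma=\cind_U^G\psi$ by right translation and preserves the inner product $\langle f,f'\rangle=\int_{U\backslash G}f\bar{f'}$.

We use two results of \cite{BH03}. First, each $\Gamma^\fs$ is finitely generated. Second, if $M$ is the Levi factor of a standard parabolic subgroup and $N$ is the unipotent radical of the \emph{opposite} one, then up to an unramified twist
\begin{equation}\label{eq:BH}
\Gamma_N\cong\cind_{U\cap M}^M\psi .
\end{equation}

\subsection{A height function}

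Each point of $\cB$ is $ua$ with $u\in U$ and a unique $a\in\cA$. Put $\ret(ua)=a$. Regard the fundamental weights $\omega_\alpha$ as linear forms on $\cA$ which vanish on $\cA_Z$. Writing $z_Z$ for the component of $z$ in $\cA_Z$, define
\[
h(z)=|z_Z|^2+\sum_{\alpha\in\Pi}\exp\bigl(-\omega_\alpha(\ret\,z)\bigr).
\]

\begin{lem}\label{lem:convex}
The function $h$ is continuous, $U$-invariant and strictly convex along geodesics.
\end{lem}

\begin{proof}
Up to scaling and an additive constant, $-\omega_\alpha\circ\ret$ is the Busemann function of a ray in $\cA$ with direction $\omega_\alpha$. Indeed, the two functions agree on $\cA$. Both are $U$-invariant, since each $u\in U$ fixes a translate of the dominant cone, and hence a ray with that direction. Busemann functions are convex \cite[II.8]{BrH}, so $h$ is convex. A geodesic segment is a finite union of pieces which $\ret$ maps isometrically into $\cA$. The Hessian of $h|\cA$ is positive definite, so the convexity is strict.
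\end{proof}

For $z\in\cB$ put $h_z(k)=h(kz)$. This is a function on $U\backslash G/G_z$. Multiplication by any function of $h_z$ therefore commutes with the action of $G_z$ on $\Gamma$.

Let $r\geq0$. By \S\ref{sec:MP}, for each $\alpha\in\Pi$ there is a real number $c_\alpha$ such that $\psi$ is trivial on $U_\alpha\cap G_{a,r+}$ exactly when $\alpha(a)\leq c_\alpha$. Let $v_r\in\cA$ be the point with $(v_r)_Z=0$ and $\alpha(v_r)=c_\alpha$ for all $\alpha\in\Pi$. Put
\[
\Omega_r=\{a\in\cA\mid\alpha(a)\leq\alpha(v_r)\text{ for all }\alpha\in\Pi\}.
\]

\begin{lem}\label{lem:supp}
\begin{enumerate}
\item If $f\in\Gamma$ is fixed by $G_{z,r+}$ and $f(k)\neq0$, then $\ret(kz)\in\Omega_r$ and $h_z(k)\geq h(v_r)$.
\item Let $Y\subset\cB$ be compact, $K'$ a compact open subgroup, and $t\in\mathbb R$. The elements $k$ such that $f(k)\neq0$ for some $f\in\Gamma^{K'}$ and $h_z(k)\leq t$ for some $z\in Y$ lie in finitely many double cosets $UkK'$.
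\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\psi$ is trivial on $U\cap G_{kz,r+}$, which means that $\ret(kz)\in\Omega_r$. Each $\omega_\alpha$ is a non-negative combination of simple roots, so $\omega_\alpha\leq\omega_\alpha(v_r)$ on $\Omega_r$. This gives the inequality. It also shows that $Y'=\{a\in\Omega_r\mid h(a)\leq t\}$ is compact.

For (2), choose $r$ so that $G_{z,r+}\subset K'$ for all $z\in Y$. By (1), $Uk$ meets the compact set $\{g\mid gY\cap Y'\neq\emptyset\}$.
\end{proof}

\subsection{The part of bounded depth}

Let $\Gamma_{\leq r}=\sum_{z\in\cB}\Gamma^{G_{z,r+}}$ be the part of $\Gamma$ of depth at most $r$. Put $J_r=(U\cap G_{v_r})G_{v_r,r+}$. Let $\psi_r$ be the character of $J_r$ which equals $\psi$ on the first factor and is trivial on the second.

\begin{thm}\label{thm:depth}
For every $G$, $\psi$ and $r\geq0$, there is an isomorphism
\[
\Gamma_{\leq r}\cong\cind_{J_r}^G\psi_r .
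\]
\end{thm}

\begin{proof}
Write $v=v_r$ and $G_z^+=G_{z,r+}$. For $a\in\Omega_r$, let $\phi_a\in\Gamma$ be the function supported on $UG_a^+$ with $\phi_a(uk)=\psi(u)$ for $u\in U$, $k\in G_a^+$. The group $J_r$ acts on $\phi=\phi_v$ by $\psi_r$. It suffices to show that the translates $g\phi$, $g\in G/J_r$, span $\Gamma_{\leq r}$ and are pairwise orthogonal.

By Lemma \ref{lem:supp}(1), a $G_z^+$-invariant function supported on one double coset $UkG_z^+$ is a multiple of a translate of some $\phi_a$ with $a\in\Omega_r$. Since $v-a$ is dominant, $G_v^+\cap\bar B\subset G_a^+$. So the support $U(G_v^+\cap\bar B)$ of $\phi$ lies in $UG_a^+$, and $\phi=\phi_a$ on it. Hence $e_{G_a^+}\phi$ is a multiple of $\phi_a$. It is non-zero, because its inner product with $\phi_a$ is $\langle\phi,\phi\rangle$. This proves that the translates span.

If $g\in G_v$ and $g\notin J_r$, then $\phi$ and $g\phi$ have disjoint supports. Now let $z=gv\neq v$, and let $z_1$ be the midpoint of $[v,z]$. Let $\kappa$ be the characteristic function of $\{h_{z_1}<h(v)\}$. Where $\phi$ and $g\phi$ are both non-zero we have $h_v=h_z=h(v)$, and so $\kappa=1$ by Lemma \ref{lem:convex}. By (\ref{eq:MP}), $e_{G_{z_1}^+}=e_Ye_{Y'}$, where $Y$ fixes $\phi$, $Y'$ fixes $g\phi$, and both commute with $\kappa$. Thus
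\[
\langle\phi,g\phi\rangle=\langle\phi,\kappa\cdot g\phi\rangle=\langle\phi,e_{G_{z_1}^+}(\kappa\cdot g\phi)\rangle .
\]
The last function is $G_{z_1}^+$-invariant and supported in $\{h_{z_1}<h(v)\}$. It vanishes by Lemma \ref{lem:supp}(1).
\end{proof}

\begin{rem}
Take $r=0$ and $G$ split. Then $v_0$ is the vertex at which $\psi$ has generic depth zero, and $\Gamma_{\leq0}$ is induced from a Gelfand-Graev representation of the finite reductive quotient at $v_0$. The generators used in \cite{CS18} and in the depth zero case of \cite{MP} are isotypical components of $\phi$.
\end{rem}

\section{Bernstein components}

\subsection{Some results of Adler, Fintzen, Mishra and Ohara}

Fix $\fs=[M,\sigma]_G$ with $M$ standard. Let $A_M$ be the maximal split torus in the center of $M$, and put $\mathfrak a_M=X_*(A_M)\otimes\mathbb R$. We will use types only through the following properties.

\begin{hyp}\label{hyp}
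We are given:
\begin{itemize}
\item an $[M,\sigma]_M$-type $(K_M,\rho_M)$, and an $\mathfrak a_M$-orbit $\bA$ in the building of $M$, which we embed in $\cB$;
\item a subgroup $\cN\supset A_MK_M$ of the normalizer of $M$, which normalizes $(K_M,\rho_M)$, preserves $\bA$, and acts on $\bA$ with kernel $K_M$;
\item a locally finite $\cN$-stable set $\fh$ of hyperplanes in $\bA$, and for each chamber $C$ of $\fh$ a $G$-cover $(K_C,\rho_C)$ of $(K_M,\rho_M)$.
\end{itemize}
These data satisfy:
\begin{enumerate}
\item[(F1)] $K_C$ fixes $C$ pointwise, and $nK_Cn^{-1}=K_{nC}$ for $n\in\cN$.
\item[(F2)] Let $P=MN$, $x\in C$ and $x'\in D$. If $\alpha(x'-x)\geq0$ for all roots $\alpha$ of $A_M$ in $N$, then $K_C\cap N\subset K_D\cap N$ and $K_C\cap\bar N\supset K_D\cap\bar N$.
\item[(F3)] $I_G(\rho_C)=K_C\cN K_C$ for all $C$, and $I_M(\rho_M)=\cN\cap M$.
\end{enumerate}
\end{hyp}

In the situation of (F2) we say that $D$ is \emph{$P$-positive relative to $C$}. Any two chambers are in this position for some $P$.

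\begin{prop}[\cite{KY17,Fin,AFMOa,AFMOb}]\label{prop:exist}
Hypothesis \ref{hyp} can be satisfied in each of the following cases:
\begin{enumerate}
\item $\fs$ has depth zero;
\item $G$ splits over a tamely ramified extension, $p$ does not divide the order of the absolute Weyl group, and $\fs$ is arbitrary.
\end{enumerate}
\end{prop}

We indicate how to read this from the references. Case (1) is in \cite[\S5]{AFMOa}. Case (2) is in \cite[\S4]{AFMOb}, since every block has a Kim-Yu type by \cite{Fin}. In their notation, take $\bA=\cA_{x_0}$ and $\cN=N(\rho_M)^\heartsuit_{[x_0]_M}K_M$, and choose the depth zero part of $K_M$ to be the full stabilizer $M^0_{x_0}$. For $x\in C$,
\[
K_C=M^0_{x_0}\,G^0_{x,0}\,G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2},
\]
with $d=0$, $G^0=G$ and $M^0=M$ in case (1). These groups carry $G$-covers, and (F1) and (F2) are visible from the formula. Property (F3) is the description of the support of the Hecke algebra given there, applied at each generic $x$, and applied also to $M$ in place of $G$. Finally, an element of $N(\rho_M)^\heartsuit_{[x_0]_M}$ which acts trivially on $\bA$ centralizes $A_M$ and fixes $x_0$. So it lies in $M^0_{x_0}\subset K_M$.

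\subsection{Statement of Theorem}

Assume Hypothesis \ref{hyp} from now on. The group $W=\cN/K_M$ acts faithfully on $\bA$ by isometries. Its subgroup $W_M=(\cN\cap M)/K_M$ is a lattice of translations, of full rank and of finite index in $W$. The stabilizer $W_y$ of any $y\in\bA$ is finite. Adding finitely many $W$-orbits of rational hyperplanes to $\fh$ preserves the hypothesis. We may therefore assume that all chambers are bounded.

Fix a chamber $C_0$, and put $(K,\rho)=(K_{C_0},\rho_{C_0})$ and $\cH=\cH(G,\rho)$. Call $L\in\fh$ a \emph{mirror} if $W$ contains the reflection in $L$. Let $\Delta$ be the component of the complement of the mirrors which contains $C_0$. Every $W$-orbit in $\bA$ meets $\bar\Delta$.

For $y\in\bar\Delta$, let $\cH_y\subset\cH$ be the space of functions supported on $K(\cN\cap G_y)K$. It is finite dimensional, and we will see that it is a subalgebra. In the cases of Proposition \ref{prop:exist}, $\cH$ has a standard basis indexed by $W$ \cite{AFMOa,AFMOb}, and $\cH_y$ is spanned by the elements indexed by $W_y$. Put
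\[
m(\sigma)=\dim\Hom_{U\cap M}(\sigma,\psi),\qquad\mu(\sigma)=\dim\Hom_{K_M}(\rho_M,\sigma).
\]

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\psi$ be any non-degenerate character of $U$. For $y\in\bA$, let $\tau_y\subset\Gamma$ be the representation of $G_y$ on the new vectors at $y$, defined in \S\ref{sec:new}. Let $\Sigma\subset\bar\Delta$ be a set of representatives for the $W$-orbits of points $y$ with $\tau_y\neq0$.
\begin{enumerate}
\item The set $\Sigma$ is finite, each $\tau_y$ is finite dimensional, and there is an orthogonal decomposition
\[
\Gamma^\fs=\bigoplus_{y\in\Sigma}\cind_{G_y}^G\tau_y .
\]
\item For $y\in\Sigma$, choose a chamber $D\subset\Delta$ with $y\in\bar D$. Then $E_y=\Hom_{K_D}(\rho_D,\tau_y)$ is a non-zero $\cH_y$-module, and
\[
\mathbf M_\rho(\Gamma)\cong\bigoplus_{y\in\Sigma}\cH\underset{\cH_y}{\otimes}E_y .
\]
\item Through any of the embeddings $t_P$, the module $\mathbf M_\rho(\Gamma)$ is free over $\cH(M,\rho_M)$, of rank
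\[
\sum_{y\in\Sigma}[W:W_MW_y]\dim E_y=\frac{m(\sigma)}{\mu(\sigma)} .
\]
\end{enumerate}
\end{thm}

For admissible $\pi$ we have $\Hom_G(\Gamma,\pi)\cong\Hom_U(\pi^\vee,\psi^{-1})$. So the theorem turns Whittaker multiplicities into branching multiplicities for finite dimensional algebras.

\begin{cor}
For every $\pi$ in the block of $\fs$,
\[
\Hom_G(\Gamma,\pi)\cong\bigoplus_{y\in\Sigma}\Hom_{\cH_y}(E_y,\mathbf M_\rho(\pi)).
\]
If $m(\sigma)=1$, then $\Sigma$ consists of one point $y$, we have $W=W_M\rtimes W_y$, and $E_y$ is a character.
\end{cor}

\begin{proof}
The first assertion follows from (2) by Frobenius reciprocity, and the second from (3).
\end{proof}

The last assertion has the form of the results of \cite{MP,Sol,OS}. Those papers also identify the character as the sign character, and we do not reprove that.

\section{Proof of Theorem \ref{thm:main}}

Write $e_C=e_{\rho_C}$. By (F1), $ne_Cn^{-1}=e_{nC}$ for $n\in\cN$, and $K_C$ fixes $\bar C$ pointwise.

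\subsection{Change of chamber}

This subsection does not involve $\Gamma$. Its arguments are variants of those in \cite[\S3]{AFMOa}.

\begin{lem}\label{lem:move}
\begin{enumerate}
\item If a line meets the chambers $C,C',C''$ in this order, then $e_Ce_{C'}e_{C''}=e_Ce_{C''}$.
\item If $D$ is $P$-positive relative to $C$, then $j_N\circ e_D=j_N$ on $e_C\pi$.
\item For all $C$, $D$ and $\pi$, the map $e_D:e_C\pi\to e_D\pi$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (F2) there is a $P$ with $K_{C'}\cap\bar N\subset K_C\cap\bar N$ and $K_{C'}\cap N\subset K_{C''}\cap N$. Now apply (\ref{eq:iw}) to $e_{C'}$.

(2) By (F2) and (\ref{eq:iw}), $e_D$ acts on $e_C\pi$ as $e_{K_D\cap N}$.

(3) This follows from (2) and (\ref{eq:jac}).
\end{proof}

Let $C$ and $C'$ be adjacent across $L\in\fh$, and let $Z$ be a chamber on the same side of $L$ as $C$. A line from a point of $Z$ through an interior point of the common face meets $Z,C,C'$ in this order. Hence
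\begin{equation}\label{eq:wall}
e_{C'}e_Ce_Z=e_{C'}e_Z .
\end{equation}

\begin{lem}\label{lem:two}
The space $e_C\cH(G)e_D$ is spanned by the elements $e_Cne_D$ with $n\in\cN$. In particular, $e_Cge_D=0$ unless $g\in K_C\cN K_D$.
\end{lem}

\begin{proof}
For $k\in K_C$ we have $e_Ck=ke_C=e_Cm$, where $m$ is the $K_M$-component of $k$. So the case $C=D$ follows from (F3).

Suppose that the assertion holds for $(C,D)$, and let $C'$ be adjacent to $C$ across $L$. Apply Lemma \ref{lem:move}(3) to $\pi=\cH(G)e_D$. It shows that $e_{C'}\cH(G)e_D$ is spanned by the elements $e_{C'}e_Ce_Zn$, with $n\in\cN$ and $Z=nD$. If $Z$ is on the side of $C$, such an element equals $e_{C'}ne_D$ by (\ref{eq:wall}).

Otherwise, by (\ref{eq:wall}) with $C$ and $C'$ exchanged, it equals $(e_{C'}e_Ce_{C'})e_Zn$. The factor in parentheses is supported in the pointwise stabilizer of the common face. By the case of equal chambers, it is a combination of elements $e_{C'}n'e_{C'}$ where $n'\in\cN$ fixes $L$ pointwise. If $n'\in K_M$, then $e_{C'}n'e_{C'}e_Zn=e_{C'}n'ne_D$. If not, then $n'$ acts as the reflection in $L$. So $n'C'=C$, and $n'Z$ is on the side of $C$. By (\ref{eq:wall}),
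\[
e_{C'}n'e_{C'}e_Zn=e_{C'}e_Ce_{n'Z}n'n=e_{C'}n'ne_D .
\]
The assertion therefore holds for $(C',D)$, and we conclude by induction along a gallery.
\end{proof}

\begin{lem}\label{lem:transport}
Let $C,D\subset\Delta$. There are $\theta\in e_C\cH(G)e_D$ and $\theta'\in e_D\cH(G)e_C$ such that $\theta\theta'=e_C$, $\theta'\theta=e_D$, and $\theta(e_Dne_D)\theta'\in\bC^\times e_Cne_C$ for all $n\in\cN$.
\end{lem}

\begin{proof}
Since $\Delta$ is convex, we may assume that $C$ and $D$ are adjacent across a hyperplane which is not a mirror. As in the last proof, $e_Ce_De_C$ is then a combination of elements $e_Cm$ with $m\in K_M$. It commutes with $K_M$, so it equals $ce_C$ for a scalar $c$. By Lemma \ref{lem:move}(3), $c\neq0$, and $\theta=e_Ce_D$ and $\theta'=c^{-1}e_De_C$ are inverse to each other.

For every chamber $Z$ we have $e_Ce_De_Z\in\bC^\times e_Ce_Z$. If $Z$ is on the side of $D$, this is (\ref{eq:wall}). If not, then $e_Ce_De_Z=e_Ce_De_Ce_Z=ce_Ce_Z$. Taking adjoints and conjugating by $n$, we also get $e_Ze_{nD}e_{nC}\in\bC^\times e_Ze_{nC}$ for all $Z$. Thus
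\[
e_Ce_Dne_De_C=e_Ce_De_{nD}e_{nC}n\in\bC^\times e_Ce_{nC}n=\bC^\times e_Cne_C .\qedhere
\]
\end{proof}

\subsection{New vectors}\label{sec:new}

For a chamber $C$ and $k\in G$, put
\[
h_C(k)=\min_{x\in\bar C}h(kx).
\]
This is a function on $U\backslash G/K_C$. For $y\in\bA$, let $\mathrm{Ch}(y)$ be the finite set of chambers whose closure contains $y$. If $D\in\mathrm{Ch}(y)$, then $K_D\subset G_y$ and $h_D\leq h_y$. Define three representations of $G_y$ inside $\Gamma$:
\begin{itemize}
\item $\Gamma_y$ is generated by the spaces $e_D\Gamma$, for $D\in\mathrm{Ch}(y)$;
\item $\Gamma_y^{\mathrm{old}}$ is generated by those $f\in e_D\Gamma$, for $D\in\mathrm{Ch}(y)$, such that $h_D<h_y$ on the support of $f$;
\item $\tau_y$, the space of \emph{new vectors at $y$}, is the orthogonal complement of $\Gamma_y^{\mathrm{old}}$ in $\Gamma_y$.
\end{itemize}
Say that $f$ has \emph{level $t$ at $y$} if it is supported in $\{h_y=t\}$. All three spaces are graded by the level. The graded pieces are finite dimensional, by Lemma \ref{lem:supp}(2) and the compactness of $G_y$. Hence $\Gamma_y=\Gamma_y^{\mathrm{old}}\oplus\tau_y$. Clearly $n\tau_y=\tau_{ny}$ for $n\in\cN$.

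Each irreducible subrepresentation of $\Gamma_y$ contains $\rho_D$ for some $D\in\mathrm{Ch}(y)$. By Lemma \ref{lem:move}(3), it then contains $\rho_D$ for all such $D$. So $\tau_y$ is generated by $e_D\tau_y$, for any one $D\in\mathrm{Ch}(y)$.

The next proposition is the main step.

\begin{prop}\label{prop:orth}
Let $y\neq z$ be points of $\bA$, and let $C\in\mathrm{Ch}(y)$ and $D\in\mathrm{Ch}(z)$. Then $e_C\tau_y$ is orthogonal to $e_D\tau_z$.
\end{prop}

\begin{proof}
Let $f\in e_C\tau_y$ have level $t$ at $y$, and let $f'\in e_D\tau_z$ have level $t'$ at $z$. By symmetry we may assume that $t\geq t'$. Put $y_1=y+\eta(z-y)$, where $0<\eta<1$ is so small that every member of $\fh$ meeting $[y,y_1]$ contains $y$.

Choose $x\in C$ and $x'\in D$ such that $\xi=(1-\eta)(x-y)+\eta(x'-z)$ is parallel to no member of $\fh$ through $y_1$. For small $\delta>0$, the points
\[
y+\delta(x-y)\in C,\qquad y_1+\delta\xi,\qquad z+\delta(x'-z)\in D
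\]
lie on a line in this order. The middle point lies in a chamber $C_1$ which is independent of $\delta$. Then $y_1\in\bar C_1$, and $y\in\bar C_1$ by the choice of $\eta$. By (F2), there is a $P=MN$ with
\begin{equation}\label{eq:between}
K_{C_1}\cap\bar N\subset K_C\cap\bar N,\qquad K_{C_1}\cap N\subset K_D\cap N .
\end{equation}

Let $\kappa$ be the characteristic function of $\{h_{y_1}<h_y\}$. It commutes with $K_{C_1}$, because that group fixes $y$ and $y_1$. Where $f$ and $f'$ are both non-zero, Lemma \ref{lem:convex} gives
\[
h_{y_1}<(1-\eta)t+\eta t'\leq t=h_y,
\]
so that $\kappa=1$. Using (\ref{eq:between}) and (\ref{eq:iw}), we obtain
\[
\langle f,f'\rangle=\langle f,\kappa f'\rangle
=\langle e_Me_{K_{C_1}\cap\bar N}f,\ e_{K_{C_1}\cap N}(\kappa f')\rangle
=\langle f,e_{C_1}(\kappa f')\rangle .
\]
The function $e_{C_1}(\kappa f')=\kappa\,e_{C_1}f'$ lies in $e_{C_1}\Gamma$, and $h_{C_1}\leq h_{y_1}<h_y$ on its support. So it lies in $\Gamma_y^{\mathrm{old}}$. As $f\in\tau_y$, we get $\langle f,f'\rangle=0$.
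\end{proof}

\subsection{Proof of part (1)}

Let $y,z\in\bA$ and $g\in G$, and suppose that $g\tau_y$ is not orthogonal to $\tau_z$. We claim that $gy=z$ and $z\in Wy$. Choose $D\in\mathrm{Ch}(y)$ and $C\in\mathrm{Ch}(z)$. After changing $g$ within $G_zgG_y$, we may assume that $ge_D\tau_y$ is not orthogonal to $e_C\tau_z$. By Lemma \ref{lem:two}, we may then assume that $g=n\in\cN$. Since $ne_D\tau_y=e_{nD}\tau_{ny}$, Proposition \ref{prop:orth} gives $ny=z$. This proves the claim.

The spaces $g\tau_y$, for $y\in\Sigma$ and $g\in G/G_y$, are therefore pairwise orthogonal. Their sum $\Gamma'$ is isomorphic to $\bigoplus_{y\in\Sigma}\cind_{G_y}^G\tau_y$, and it contains $\tau_y$ for all $y\in\bA$. It lies in $\Gamma^\fs$ because each $(K_D,\rho_D)$ is an $\fs$-type. To see that $\Gamma'=\Gamma^\fs$, it suffices to show that $e_C\Gamma\subset\Gamma'$ for all $C$.

Consider the set of numbers $h_C(k)$, where $C$ is any chamber and $k$ is in the support of a function in $e_C\Gamma$. There are finitely many $W$-orbits of chambers. By Lemma \ref{lem:supp}(2), this set has only finitely many elements below any given bound, so we may use induction on it.

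The space $e_C\Gamma$ is spanned by functions $f$ supported on a single double coset $UkK_C$. For such an $f$ put $t=h_C(k)$, and let $y\in\bar C$ be a point with $h(ky)=t$. Then $f\in\Gamma_y$, and $f$ has level $t$ at $y$. Write $f=f^{\mathrm{new}}+f^{\mathrm{old}}$ with both terms of level $t$. We have $f^{\mathrm{new}}\in\tau_y\subset\Gamma'$. By definition, $f^{\mathrm{old}}$ is a sum of translates of functions in the spaces $e_D\Gamma$ on whose supports $h_D<t$. These lie in $\Gamma'$ by induction. Hence $\Gamma'=\Gamma^\fs$.

Finally, $\Gamma^\fs$ is finitely generated. So only finitely many graded pieces of the $\tau_y$, $y\in\Sigma$, are non-zero. This proves (1).

\subsection{Proof of part (2)}\label{sec:hecke}

Let $y\in\bar\Delta$, and let $D\subset\Delta$ belong to $\mathrm{Ch}(y)$. Put $R=e_D\cH(G_y)e_D$. Since $K_D\subset G_y$, Lemma \ref{lem:two} shows that $R$ is spanned by the $e_Dne_D$ with $n\in\cN\cap G_y$. Lemma \ref{lem:transport} and (\ref{eq:morita}) give an algebra isomorphism
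\[
e_D\cH(G)e_D\overset{\simeq}{\longrightarrow}\cH\otimes\mathrm{End}(\rho)
\]
which carries $R$ onto $\cH_y\otimes\mathrm{End}(\rho)$. In particular, $\cH_y$ is a subalgebra. For every $\pi$, the bijection $\theta:e_D\pi\to e_{C_0}\pi$ is equivariant for this isomorphism.

Let $\tau$ be a representation of $G_y$ generated by $e_D\tau$. Then $E=\Hom_{K_D}(\rho_D,\tau)$ is an $\cH_y$-module through $R$. As $G_y$ is compact, $\tau\cong\cH(G_y)e_D\otimes_Re_D\tau$. Therefore
\[
e_D\,\cind_{G_y}^G\tau\cong e_D\cH(G)e_D\otimes_Re_D\tau ,
\]
that is,
\begin{equation}\label{eq:ind}
\mathbf M_\rho(\cind_{G_y}^G\tau)\cong\cH\underset{\cH_y}{\otimes}E .
\end{equation}
Taking $\tau=\tau_y$, we deduce (2) from (1).

\subsection{Proof of part (3)}

\begin{prop}\label{prop:rank}
Let $D\in\mathrm{Ch}(y)$, and let $\tau$ be a finite dimensional representation of $G_y$ generated by $e_D\tau$. Put $d=\dim\Hom_{K_D}(\rho_D,\tau)$ and $X=\cind_{G_y}^G\tau$. Then for any $P=MN$, the $[M,\sigma]_M$-component of $X_N$ is a direct sum of $d\,[W:W_MW_y]$ copies of $\cind_{K_M}^M\rho_M$.
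\end{prop}

\begin{proof}
We have $X=\bigoplus_{z\in Gy}X_z$, where $X_{gy}=g\tau$. For $z\in Wy$, let $Z_z\subset X_z$ be the sum of the spaces $ne_D\tau=e_{nD}X_z$, over the $n\in\cN$ with $ny=z$. We first show that
\begin{equation}\label{eq:sum}
e_MX_N=\bigoplus_{z\in Wy}j_N(Z_z),\qquad\dim j_N(Z_z)=d\dim\rho_M .
\end{equation}

The space $e_MX_N$ is spanned by the vectors $e_Mj_N(g\xi)$, with $g\in G$ and $\xi\in e_D\tau$. Given $g$, translate a chamber by $A_M$ far in the $P$-positive direction. This gives a chamber $C$ with $g^{-1}(K_C\cap\bar N)g\subset\ker\rho_D$. Then $e_Mj_N(g\xi)=j_N(e_Cg\xi)$ by (\ref{eq:iw}). If this is non-zero, Lemma \ref{lem:two} shows that $\cN$ meets
\[
K_CgK_D=(K_C\cap N)K_MgK_D .
\]
So $g\in N\cN K_D$, and $j_N(g\xi)$ lies in some $j_N(Z_z)$. Thus these spaces span $e_MX_N$.

Now fix finitely many points $z\in Wy$. Choose $C$ to be $P$-positive relative to every chamber in $\mathrm{Ch}(z)$, for each of them. By Lemma \ref{lem:move}(2), $j_N(Z_z)=j_N(e_CZ_z)$. In view of (\ref{eq:jac}), we must show that the spaces $e_CZ_z$ are independent and have dimension $d\dim\rho_M$.

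We have $e_CZ_z\subset\bigoplus_{z'\in K_Cz}X_{z'}$. Two points of $\bA$ in one $K_C$-orbit are at equal distance from each point of the open set $C$, so they coincide. This gives independence.

Fix $x\in C$, and let $C_z\in\mathrm{Ch}(z)$ be the chamber containing $z+\delta(x-z)$ for small $\delta>0$. Let $D'\in\mathrm{Ch}(z)$. The segment from $x$ to a point of $D'$ near $z$ meets $C_z$, so $e_Ce_{D'}=e_Ce_{C_z}e_{D'}$. The maps $e_{C_z}$ and $e_{D'}$ between $e_{D'}X_z$ and $e_{C_z}X_z$ are injective by Lemma \ref{lem:move}(3), hence bijective. Thus $e_CZ_z=e_Ce_{C_z}X_z$, and this space has dimension $d\dim\rho_M$, again by Lemma \ref{lem:move}(3). This proves (\ref{eq:sum}).

The group $\cN\cap M$ permutes the summands in (\ref{eq:sum}) through $W_M$. The latter acts freely on $Wy$, with $[W:W_MW_y]$ orbits. Since $I_M(\rho_M)=\cN\cap M$, the natural map
\[
\bigoplus_{z\in W_M\backslash Wy}\cind_{K_M}^Mj_N(Z_z)\longrightarrow X_N
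\]
is bijective on $\rho_M$-isotypical parts. As $(K_M,\rho_M)$ is a type, it is an isomorphism onto the $[M,\sigma]_M$-component.
\end{proof}

By part (1), Proposition \ref{prop:rank} and (\ref{eq:jac}), $\mathbf M_\rho(\Gamma)$ is free over $\cH(M,\rho_M)$ of rank $\varrho=\sum_{y\in\Sigma}[W:W_MW_y]\dim E_y$. Moreover, $\dim\Hom_M(\Gamma_N,\sigma)=\varrho\,\mu(\sigma)$. Take $N$ as in (\ref{eq:BH}). Then this dimension is also $\dim\Hom_{U\cap M}(\sigma^\vee,\psi^{-1})$. The latter equals $m(\sigma)$, because $\sigma$ is unitary up to an unramified twist. This proves (3), and completes the proof of Theorem \ref{thm:main}.

\section{An example and the remaining case}\label{sec:example}

Let $\mathbb D$ be a central division algebra over $F$, with uniformizer $\varpi$ and residue field $k_{\mathbb D}$. Let $\chi$ be a character of $k_{\mathbb D}^\times$, and let $\chi_1,\dots,\chi_l$ be its distinct conjugates under the powers of $\varpi$. An irreducible representation $\sigma_1$ of $\mathbb D^\times$ containing the inflation of $\chi$ has dimension $l$. Take $G=\mathrm{GL}_n(\mathbb D)$, $M=(\mathbb D^\times)^n$ and $\sigma=\sigma_1^{\otimes n}$. Then $m(\sigma)=l^n$ and $\mu(\sigma)=1$.

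The $K_C$ are Iwahori subgroups, with $\rho_C$ inflated from $\chi^{\otimes n}$. We have $\bA=\mathbb R^n$ and $W=(l\mathbb Z)^n\rtimes S_n$, and $\cH$ is an affine Hecke algebra of type $\mathrm{GL}_n$. For a sequence $\nu=(n_1,\dots,n_l)$ of non-negative integers with sum $n$, let $\cH_\nu$ be the finite Hecke algebra of $S_{n_1}\times\dots\times S_{n_l}$.

\begin{prop}
In this block, $\mathbf M_\rho(\Gamma)\cong\bigoplus_\nu\cH\otimes_{\cH_\nu}\sgn$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:depth}, $\Gamma_{\leq0}$ is induced from the Gelfand-Graev representation of $\mathrm{GL}_n(k_{\mathbb D})$, inflated to a maximal compact subgroup. For each $\nu$, that representation has a constituent parabolically induced from $\bigotimes_i\mathrm{St}_{n_i}\otimes(\chi_i\circ\det)$. Number the $\chi_i$ in the cyclic order given by $\varpi$, in the appropriate direction. A diagonal matrix of powers of $\varpi$ then conjugates this constituent to a representation of $G_y$, for a vertex $y\in\bar\Delta$ with $\cH_y=\cH_\nu$. In it $\rho_D$ occurs once, and $\cH_y$ acts by $\sgn$.

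By (\ref{eq:ind}), we obtain the direct summand $\bigoplus_\nu\cH\otimes_{\cH_\nu}\sgn$ of $\mathbf M_\rho(\Gamma)$. By Proposition \ref{prop:rank}, its rank over $\cH(M,\rho_M)\cong\bC[\mathbb Z^n]$ is $\sum_\nu n!/(n_1!\cdots n_l!)=l^n$. By Theorem \ref{thm:main}(3), it is the whole module.
\end{proof}

For $n=2$ the module is
\[
\bigl(\cH\otimes_{\cH_{(2)}}\sgn\bigr)^{\oplus l}\oplus\cH^{\oplus l(l-1)/2}.
\]
Let $l\geq2$. The module is not cyclic, since it has rank $l^2$ over $\cH(M,\rho_M)$ while $\cH$ has rank $2$. It is not a multiple of $\cH\otimes_{\cH_{(2)}}\sgn$, since it has the trivial character of $\cH$ as a quotient. So neither theorem of \cite{MP} extends unchanged to higher multiplicity.

\begin{rem}\label{rem:wild}
One would like Theorem \ref{thm:main}(1) for every block of every $G$. However, suppose that $\Gamma^\fs\neq0$ is a sum of representations compactly induced from compact open subgroups. Then any irreducible constituent $\tau$ of an inducing representation is $\fs$-typical, meaning that every irreducible representation of $G$ containing $\tau$ lies in the block of $\fs$. As far as we know, the existence of such a $\tau$ is open for general $G$ and $p$. Our proof applies to any construction of types which satisfies Hypothesis \ref{hyp}. We have not verified that hypothesis for the wild types of inner forms of general linear and classical groups.
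\end{rem}

\end{document}
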